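\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}{Problem}
\newtheorem*{halfspace}{Halfspace Lemma}
\newtheorem*{balinski}{Balinski's Theorem}
\newtheorem*{menger}{Menger's Theorem for Matroids}
\newtheorem*{bollobas}{Bollob\'as's Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lin}[1]{\langle #1\rangle}
\newcommand{\half}{\lfloor d/2\rfloor}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Linkages in Graphs of Large Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Larman and Mani asked whether the graph of every $d$-polytope is $\half$-linked, and Gallivan found counterexamples. We prove that in each dimension there are only finitely many combinatorial types of counterexamples. This answers a question of Werner and Wotzlaw.

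More precisely, if a $d$-polytope has more than $8^d$ facets, then any $d$ of its vertices are the roots of a $K_d$-minor. The number of roots and the resulting linkedness are best possible, and the threshold has to be exponential. We also show that, in every polytope, every affinely independent set of vertices is the set of roots of a complete minor.
\end{abstract}

\section{Introduction}

In 1970 Larman and Mani~\cite{LM} asked whether the graph of every $d$-polytope is $\half$-linked. Gallivan~\cite{Gal} showed that it need not be. His polytopes fail for lack of space: each prescribed pair of vertices is non-adjacent, and there are fewer remaining vertices than pairs. This led Werner and Wotzlaw to the following two questions.
\begin{quote}
\cite[Problem 2]{WW}
Does the bound proposed by Larman and Mani hold as soon as the polytope has $3\half$ vertices? Does it at least hold once the number of vertices reaches some function $N(d)$?
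\end{quote}
We answer the second question affirmatively. The first remains open.

Larman and Mani proved that all $d$-polytopes are $\lfloor (d+1)/3\rfloor$-linked, and Werner and Wotzlaw raised this to $\lfloor (d+2)/3\rfloor$. The value $\half$ has been reached under assumptions on the faces, for instance for simplicial polytopes~\cite{LM} and cubical polytopes~\cite{BPU}. By a theorem of Thomas and Wollan~\cite{TW} it also holds if the average degree is at least $5d$. Size is known to help in general graphs: large $(2k+3)$-connected graphs of bounded tree-width are $k$-linked~\cite{FKMPW}. However, size and connectivity alone cannot settle our question. Adding $2k-4$ universal vertices to a $5$-connected plane graph with a non-triangular face gives a $(2k+1)$-connected graph that is not $k$-linked, and such graphs can be arbitrarily large.

Our main result (Theorem~\ref{thm:main}) gives more than a linkage: \emph{in a $d$-polytope with more than $8^d$ facets, any $d$ vertices are the roots of a complete minor.} Hence $N(d)$ exists, and in each dimension the question of Larman and Mani has a positive answer for all but finitely many combinatorial types. The largest number of facets of an exception is $2^{\Theta(d)}$ (Theorem~\ref{thm:sharp}).

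The proof rests on a study of rooted minors in arbitrary polytopes, carried out in Section~\ref{sec:general}. By a theorem of Gr\"unbaum~\cite{Gru}, the graph of a $d$-polytope contains a subdivision of $K_{d+1}$, but in general not even three of its branch vertices can be prescribed~\cite{GLM}. We show that for a minor all $d+1$ roots can be prescribed, provided they are affinely independent. (For $d=3$ this follows from the description of rooted $K_4$-minors in~\cite{FW}.) If the roots are dependent, each dimension of their space of dependencies costs at most one edge of the minor.

In Section~\ref{sec:large} we move the roots into a suitable facet, build such an almost complete minor there, and supply the missing edges outside the facet. Each repair uses one unit of connectivity, and this unit is provided by the dependency that made the repair necessary.

Three of our ideas are borrowed. The induction through vertex figures is Gr\"unbaum's. Moving the terminals into a facet is the method of Larman and Mani for simplicial polytopes. The use of convex combinations of neighbors to find disjoint paths goes back to Linial, Lov\'asz and Wigderson~\cite{LLW}.

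\subsection*{Definitions and preliminaries}

We refer to~\cite{Zie} for background on polytopes. We write $V(P)$ for the vertex set and $G(P)$ for the graph of a polytope $P$. The simplex and the crosspolytope of dimension $d$ are $\Delta_d$ and $C_d^\Delta$, a quadrilateral is $\square$, and $*$ denotes the join.

A graph with at least $2k$ vertices is \emph{$k$-linked} if for any distinct vertices $s_1,t_1,\dots,s_k,t_k$ it contains disjoint paths from $s_i$ to $t_i$, $i=1,\dots,k$. A polytope is $k$-linked if its graph is. As in~\cite{WW}, $k(d,\gamma)$ is the largest $k$ such that all $d$-polytopes with $d+\gamma+1$ vertices are $k$-linked.

\emph{Branch sets rooted at} a vertex set $X$ are disjoint vertex sets $B_x\ni x$, $x\in X$, each inducing a connected subgraph. Two of them \emph{touch} if an edge joins them. If they can be chosen to touch pairwise, then $X$ \emph{roots a complete minor}. In that case any disjoint pairs $s_i,t_i$ from $X$ are joined by disjoint paths, one inside each $B_{s_i}\cup B_{t_i}$.

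We place every $d$-polytope in an affine hyperplane of $\R^{d+1}$ that misses the origin. Affine and linear independence then coincide, and we just say \emph{independent}. The linear span of a set $Y$ is $\lin Y$, and $\rk Y=\dim\lin Y$. For a linear subspace $\Lambda$ we put
\[
\rk_\Lambda Y=\dim(\Lambda+\lin Y)-\dim\Lambda,
\]
and call $Y$ \emph{independent modulo $\Lambda$} if $\rk_\Lambda Y=|Y|$. Every face $A$ satisfies $P\cap\lin A=A$ and $\rk A=\dim A+1$. The \emph{face figure} $P/A$ is a cross-section of the image of the cone over $P$ in $\R^{d+1}/\lin A$. Its faces $F/A$ correspond to the faces $F\supseteq A$ of $P$.

We use four known results.

\begin{halfspace}[see {\cite[Theorem 3.1]{Sal}}]
Let $f$ be a linear function that is positive at some vertex of $P$. Then the vertices with $f>0$ induce a connected subgraph of $G(P)$, and every vertex with $f=0$ has a neighbor among them.
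\end{halfspace}

\begin{balinski}[\cite{Bal}]
If $P$ is a $d$-polytope and $W\subseteq V(P)$ has $\rk W\le d-1$, then $G(P)-W$ is connected.
\end{balinski}

This is usually stated with $|W|$ in place of $\rk W$, but the proof is the same: take $f\ne0$ vanishing on $W$ and on one further vertex, and apply the Halfspace Lemma to $f$ and $-f$.

\begin{menger}[\cite{Per,Edm}]
Let $T$ and $N$ be sets of nodes of a finite digraph, where no arc leaves a node of $N$, and let $\rho$ be the rank function of a matroid on $N$. Suppose that
\[
|C\setminus N|+\rho(C\cap N)\ \ge\ |T|
\]
for every set $C$ of nodes that meets all directed paths from $T$ to $N$. Then there are $|T|$ disjoint directed paths from $T$ to an independent subset of $N$.
\end{menger}

Paths of length zero are allowed here. The subsets of $N$ that can be reached from $T$ by disjoint paths form a matroid, whose rank function is given by Menger's theorem~\cite{Per}. The statement is the matroid intersection theorem~\cite{Edm} for this matroid and the given one.

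\begin{bollobas}[\cite{Bol}]
Let $U_1,\dots,U_m$ and $W_1,\dots,W_m$ be sets of size at most $d$ such that $U_i\cap W_j=\emptyset$ if and only if $i=j$. Then $m\le\binom{2d}{d}\le4^d$.
\end{bollobas}

\section{Rooted minors in general polytopes}
\label{sec:general}

Passing to a vertex figure turns some vertices into interior points of edges. In this section we therefore allow roots anywhere on the \emph{skeleton} $\Gamma(P)$, the union of the vertices and edges of $P$ as a point set.

\begin{defn}
A \emph{piece} is a connected subset of $\Gamma(P)$ that contains a vertex. Two disjoint pieces \emph{touch} if their union is connected. A \emph{system rooted at} a finite set $R\subseteq\Gamma(P)$ is a family of disjoint pieces $B_x\ni x$, $x\in R$.
\end{defn}

The vertices in a piece induce a connected subgraph of $G(P)$. So if $R\subseteq V(P)$, the vertex sets of the pieces of a system are branch sets rooted at $R$, and touching pieces give touching branch sets.

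\subsection{Moving the roots}

We move roots in two ways: along an edge to a vertex, and along paths to a vertex figure.

\begin{lemma}
\label{lem:slide}
Consider a system rooted at $R$. Let $a\in R$ be a vertex, and let $x$ be an interior point of an edge at $a$ such that $[x,a]\cap R=\{a\}$. Add the segment $[x,a]$ to $B_a$ and remove it from all other pieces. The result is a system rooted at $(R\setminus\{a\})\cup\{x\}$. Its pieces have the same vertices as before, and pieces that touched still touch.
\end{lemma}

\begin{proof}
A piece that does not contain $a$ can enter $[x,a]$ only through $x$, so it stays connected when this segment is removed. This applies to every piece other than $B_a$, and to the union of two such pieces if they touch. A union that involves $B_a$ merely gains $[x,a]$.
\end{proof}

Suppose that $T\subseteq\Gamma(P)$ is independent modulo $\Lambda$ and that $t\in T$ is not a vertex. The subspace $L=\Lambda+\lin{T\setminus\{t\}}$ does not contain $t$, so it meets the edge through $t$ in at most one point. Hence this edge has an end $a$ with $[t,a]\cap L=\emptyset$. Replacing $t$ by $a$ keeps $T$ independent modulo $\Lambda$, and Lemma~\ref{lem:slide} leads back from $a$ to $t$. Thus, if all other roots and all points to be avoided lie in $\Lambda$, we may assume that $T$ consists of vertices. We call this \emph{sliding} $T$.

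The \emph{rim} $\Gamma_v$ of a vertex $v$ consists of the neighbors of $v$ and of all edges that do not contain $v$ but lie in a $2$-face containing $v$. Choose a linear function $\eta$ that vanishes at $v$ and is positive on the rest of $P$, and define
\[
\pi\colon P\setminus\{v\}\to\R^{d+1}/\lin v,\qquad \pi(u)=\frac{u}{\eta(u)}+\lin v .
\]
The image of $\pi$ is the vertex figure $P/v$. The map $\pi$ takes $\Gamma_v$ homeomorphically onto $\Gamma(P/v)$, and it takes the neighbors of $v$ to the vertices of $P/v$.

In the next lemma it is essential that $I$ is chosen before $T$.

\begin{lemma}
\label{lem:route}
Let $v$ be a vertex of $P$ and $\Lambda$ a subspace containing $v$. Let $Z\subseteq\Gamma(P)\setminus\{v\}$ be a finite set disjoint from $\Gamma_v$ and from the edges at $v$. Then there is a set $I\subseteq Z$ with $|I|=\rk_\Lambda Z$ that has the following property.

For every $T\subseteq V(P)$ that is independent modulo $\Lambda+\lin Z$, there are disjoint paths in $\Gamma(P)$ from all points of $I\cup T$ to $\Gamma_v$. They avoid $v$ and $Z\setminus I$, they meet $\Gamma_v$ only in their last points, and these last points are independent modulo $\Lambda$.
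\end{lemma}

\begin{proof}
Let $H$ be the graph $G(P)-v$, subdivided at the points of $Z$ that are not vertices. Let $N$ be the set of its nodes in $\Gamma_v$. For each node $u\notin N$ we write $\pi(u)$ as a convex combination
\begin{equation}
\label{eq:convex}
\pi(u)=\sum_w p(u,w)\,\pi(w)
\end{equation}
over the neighbors $w$ of $u$ in $H$. If $u$ is a subdividing node, this can be done with both coefficients positive. If $u$ is a vertex, then it is not adjacent to $v$, and the edges at $u$ generate the tangent cone of $P$ at $u$. So $v-u=\sum_w\alpha_w(w-u)$ with $\alpha_w\ge0$. This gives
\[
\Big(\sum_w\alpha_w-1\Big)u\equiv\sum_w\alpha_w w \pmod{\lin v},
\]
and~\eqref{eq:convex} holds with $p(u,w)$ proportional to $\alpha_w\eta(w)$. Since $\eta(v)<\eta(u)$, some $w$ with $p(u,w)>0$ has $\eta(w)<\eta(u)$.

Consider the random walk with transition probabilities $p$, stopped at $N$. It can reach $N$ from every node. Otherwise, the minimum of $\eta$ on the reachable nodes would be attained at a vertex outside $N$, which we have just excluded. Hence the walk reaches $N$ almost surely.

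For $u\notin N$ and $w\in N\cup Z$, let $q(u,w)$ be the probability that $w$ is the first node of $N\cup Z$ that the walk from $u$ visits at a positive time. Put
\[
g(u)=\sum_{w\in N}q(u,w)\,\pi(w)\quad\text{for }u\notin N,\qquad g(u)=\pi(u)\quad\text{for }u\in N.
\]
Iterating~\eqref{eq:convex} yields
\begin{equation}
\label{eq:split}
\pi(u)=g(u)+\sum_{z\in Z}q(u,z)\,\pi(z)\qquad(u\notin N).
\end{equation}
The powers of the matrix $M=(q(z,z'))_{z,z'\in Z}$ tend to zero, so $\mathrm{Id}-M$ is invertible. By~\eqref{eq:split}, the sets $g(Z)$ and $\pi(Z)$ therefore have the same span. Choose $I\subseteq Z$ such that the vectors $g(z)$, $z\in I$, form a basis of this span modulo $\Lambda/\lin v$. Then $|I|=\rk_\Lambda Z$.

Now let $T$ be given. By~\eqref{eq:split} we have $g(t)\equiv\pi(t)$ modulo $\lin{\pi(Z)}$ for $t\in T$. Hence the vectors $g(x)$, $x\in I\cup T$, are independent modulo $\Lambda/\lin v$.

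Form a digraph on the nodes of $H$, with an arc from $u$ to a neighbor $w$ whenever $u\notin N$ and $w\notin Z$. Let $C$ meet all directed paths from $I\cup T$ to $N$, and let $x\in(I\cup T)\setminus C$. Every walk that contributes to $g(x)$ passes through $C$. Splitting these walks at their first node in $C$ shows that $g(x)\in\lin{g(C)}$. The same holds trivially for $x\in C$. Since $g=\pi$ on $N$, we obtain
\[
|C\setminus N|+\rk_\Lambda(C\cap N)\ \ge\ |I\cup T|.
\]
Menger's theorem for matroids now gives the paths.
\end{proof}

\subsection{Independent roots}

\begin{theorem}
\label{thm:independent}
Every independent set $T\subseteq\Gamma(P)$ is the set of roots of a system of pairwise touching pieces. In particular, every affinely independent set of vertices of a polytope roots a complete minor.
\end{theorem}

\begin{proof}
We use induction on $|T|$. After sliding we have $T\subseteq V(P)$, and the case $|T|\le1$ is trivial. Choose $v\in T$. Lemma~\ref{lem:route}, with $\Lambda=\lin v$ and $Z=\emptyset$, gives disjoint paths from $T\setminus\{v\}$ to $\Gamma_v$ whose last points project to an independent subset of $\Gamma(P/v)$. By induction, this subset is the set of roots of a system of pairwise touching pieces.

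Pull these pieces back to $\Gamma_v$ and attach the paths. Let $B_v$ consist of $v$ and the interiors of the edges at $v$. Every other piece contains a neighbor of $v$, and hence touches $B_v$.
\end{proof}

\subsection{Dependent roots}

If the roots are dependent, some pieces may fail to touch. We need to know where this can happen before the remaining roots are chosen.

\begin{defn}
Let $A_1,\dots,A_h$ be faces of $P$. A family of pieces or of branch sets is \emph{complete up to $A_1,\dots,A_h$} if the pairs of members that do not touch can be labeled by distinct indices $i\in\{1,\dots,h\}$, in such a way that both members of the pair labeled $i$ contain a vertex of $A_i$.
\end{defn}

\begin{lemma}
\label{lem:dependent}
Let $S\subseteq\Gamma(P)$ be a finite set contained in a face $A$, possibly $A=P$. Then there are a set $J\subseteq S$, a subspace $\Lambda$ with $S\subseteq\Lambda\subseteq\lin A$, and faces $A_1,\dots,A_h\subseteq\Lambda$ of $P$ such that:
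\begin{enumerate}[\rm(i)]
\item $h\le|J|\le|S|-\dim\Lambda$.
\item For every $T\subseteq\Gamma(P)$ that is independent modulo $\Lambda$, there is a system rooted at $(S\setminus J)\cup T$ that avoids $J$ and is complete up to $A_1,\dots,A_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|S|$. If $S$ is independent, take $J=\emptyset$, $\Lambda=\lin S$ and $h=0$, and apply Theorem~\ref{thm:independent}. Otherwise we distinguish two cases.

\medskip\noindent
\emph{Case 1: $S$ contains a vertex $v$.} The construction in this case does not use the dependence of $S$, and it gives $v\notin J$. We split $S\setminus\{v\}$ into three parts.
\begin{itemize}
\item $S^*$ consists of the points in $\Gamma_v$ and, for each edge at $v$ that meets $S\setminus\{v\}$, of the point of $S$ on this edge farthest from $v$.
\item $S_0$ consists of the other points on the edges at $v$. An edge that meets $S_0$ is \emph{blocked}.
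\item $Z$ consists of the remaining points.
\end{itemize}
The map $\pi$ is injective on $S^*$, and $\pi(S^*)$ lies in $\Gamma(P/v)$ and in the face $A/v$. Apply the induction hypothesis to $\pi(S^*)$. We write the result as a set $\pi(J^*)$ with $J^*\subseteq S^*$, a subspace $\Lambda^*/\lin v$, and at most $|J^*|$ faces $A_i/v$. Let $I\subseteq Z$ be given by Lemma~\ref{lem:route} for the subspace $\Lambda^*$, and put
\[
\Lambda=\Lambda^*+\lin Z,\qquad J=J^*\cup S_0\cup(Z\setminus I).
\]
Our list of faces consists of the faces $A_i$ and the blocked edges. A blocked edge contains $v$ and a point of $S^*$, so it lies in $\Lambda^*$. Thus all faces in the list lie in $\Lambda$, and $S\subseteq\Lambda\subseteq\lin A$. The list has at most $|J^*|+|S_0|\le|J|$ members, and
\[
\dim\Lambda=\dim\Lambda^*+|I|\ \le\ 1+|S^*\setminus J^*|+|I|=|S\setminus J|.
\]
This proves (i).

Let $T$ be independent modulo $\Lambda$. After sliding we have $T\subseteq V(P)$. Take the paths from $I\cup T$ to $\Gamma_v$ given by Lemma~\ref{lem:route}, and let $T^*$ be the set of their last points. It is independent modulo $\Lambda^*$, and the paths avoid $S\setminus I$. By induction there is a system in $\Gamma(P/v)$, rooted at $\pi(S^*\setminus J^*)\cup\pi(T^*)$, that avoids $\pi(J^*)$ and is complete up to the faces $A_i/v$.

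Pull this system back to $\Gamma_v$ and attach the paths. If $x\in S^*\setminus J^*$ is an interior point of an edge $va$, add $[x,a]$ to the piece containing $a$. Finally, let $B_v$ consist of $v$ and, on each edge $va$, the open segment from $v$ to the nearest point of $(S\setminus\{v\})\cup\{a\}$. This is a system rooted at $(S\setminus J)\cup T$, and it avoids $J$.

A non-touching pair that does not involve $B_v$ keeps its label from $P/v$. Now let $B$ be a piece other than $B_v$. It contains a neighbor $a$ of $v$. Suppose that the edge $va$ is not blocked. Then its interior contains either no point of $S$ or a single point $x\in S^*$. In the latter case $x\notin J^*$, because $\pi(x)=\pi(a)$ lies in a piece, and so $[x,a]\subseteq B$. In both cases $B$ touches $B_v$. Hence, if $B$ does not touch $B_v$, the edge $va$ is blocked, and we label the pair by this edge. Different pieces $B$ give different edges. This proves (ii).

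\medskip\noindent
\emph{Case 2: $S$ contains no vertex.} Choose $x\in S$ with $x\in\lin{S\setminus\{x\}}$. We may assume that the edge through $x$ has an end $a$ with $[x,a]\cap S=\{x\}$. Indeed, otherwise this edge contains at least three points of $S$, and we replace $x$ by an outermost one.

Since $a\in A$, we can apply Case 1 to $(S\setminus\{x\})\cup\{a\}$ with $v=a$. The resulting subspace $\Lambda$ contains $S\setminus\{x\}$ and $a$, hence also $x$ and the whole segment $[x,a]$. This segment therefore contains no point of $J$ and no root other than $a$, whatever $T$ is. By Lemma~\ref{lem:slide}, the same $J$, $\Lambda$ and $A_1,\dots,A_h$ work for $S$.
\end{proof}

If $S$ consists of vertices, the roots in $J$ can be recovered.

\begin{theorem}
\label{thm:dependent}
Let $P$ be a $d$-polytope, $A$ a face of $P$, and $S\subseteq V(A)$. Then there are a subspace $\Lambda$ with $S\subseteq\Lambda\subseteq\lin A$ and faces $A_1,\dots,A_h\subseteq\Lambda$ with
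\[
\dim\Lambda+h\ \le\ |S|
\]
such that the following holds. For every $T\subseteq V(P)$ that is independent modulo $\Lambda$ and satisfies $|S|+|T|\le d+1$, there are branch sets rooted at $S\cup T$ that are complete up to $A_1,\dots,A_h$.
\end{theorem}

\begin{proof}
Take $J$, $\Lambda$ and the faces from Lemma~\ref{lem:dependent}. Each $x\in J$ lies in $\Lambda$, and together with its neighbors it spans $\R^{d+1}$. Since $\dim\Lambda+|T|+|J|\le d+1$, we can successively choose a neighbor $x'$ of each $x\in J$ so that these neighbors are distinct, lie outside $T$, and together with $T$ are independent modulo $\Lambda$. Apply part (ii) of the lemma to this enlarged set, pass to the vertex sets of the pieces, and add each $x\in J$ to the branch set of $x'$.
\end{proof}

Taking $A=P$ and $T=\emptyset$ gives the following.

\begin{cor}
\label{cor:defect}
For every set $X$ of at most $d+1$ vertices of a $d$-polytope there are branch sets rooted at $X$ of which at most $|X|-\rk X$ pairs fail to touch.
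\end{cor}

\begin{example}
Let $P$ be the join of $m$ quadrilaterals and $\Delta_{m-1}$, and let $X$ consist of the $4m=d+1$ vertices of the quadrilaterals. Then $|X|-\rk X=m$. The branch sets of the ends of a diagonal touch only if one of them contains a vertex of $\Delta_{m-1}$. So at least $m$ of the $2m$ diagonals fail, and Corollary~\ref{cor:defect} is sharp.
\end{example}

\section{Linkages in polytopes with many facets}
\label{sec:large}

We now apply Theorem~\ref{thm:dependent} inside a facet and repair the missing edges outside it.

\subsection{A lower bound for polytopes with many facets}

\begin{defn}
A \emph{petal} of a face $A$ of $P$ is a set $V(A')\setminus V(A)$, where $A'$ is a face of $P$ that has $A$ as a facet.
\end{defn}

The petals of $A$ correspond to the vertices of $P/A$. They are pairwise disjoint, and each has rank $1$ modulo $\lin A$. A face containing $A$ either contains a given petal or is disjoint from it. By the Halfspace Lemma, applied in $A'$, a petal induces a connected subgraph and contains a neighbor of every vertex of $A$.

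Moreover, if $A_1$ is a face of $A$, then every petal $V(A')\setminus V(A)$ of $A$ contains a petal of $A_1$. To find one, take a vertex of $A'/A_1$ that does not lie in its proper face $A/A_1$.

\begin{lemma}
\label{lem:facet}
Let $X$ be a set of at most $d$ vertices of a $d$-polytope $P$. Let $F$ be a facet and $A$ a face with $X\cap F\subseteq A\subseteq F$. If at least $d$ petals of $A$ are disjoint from $F$, then $X$ roots a complete minor.
\end{lemma}

\begin{proof}
Put $S=X\cap F$ and $T=X\setminus F$. Apply Theorem~\ref{thm:dependent} to the $(d-1)$-polytope $F$, its face $A$ and the set $S$. We obtain a subspace $\Lambda\subseteq\lin A$ and faces $A_1,\dots,A_h\subseteq\Lambda$. These are faces of $A$.

At most $|T|$ petals of $A$ meet $T$, and $h+|T|\le d$. So there are $h$ distinct petals of $A$ disjoint from $F\cup T$. In the $i$-th of them choose a petal $W_i$ of $A_i$, and let
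\[
W=(V(P)\cap\Lambda)\cup W_1\cup\dots\cup W_h.
\]
This set is disjoint from $T$. Since $A_i\subseteq\Lambda$, each $W_i$ has rank $1$ modulo $\Lambda$.

We move $T$ into $F$ while avoiding $W$. Consider the digraph on $V(P)\setminus W$ with an arc from $u$ to a neighbor $w$ whenever $u\notin F$. Put $N=V(F)\setminus\Lambda$, and let $C$ meet all directed paths from $T$ to $N$. Suppose that
\[
|C\setminus N|+\rk_\Lambda(C\cap N)\ \le\ |T|-1.
\]
Then some $t\in T$ is not in $C$, and
\[
\rk(C\cup W)\ \le\ \dim\Lambda+h+|T|-1\ \le\ |S|+|T|-1\ \le\ d-1.
\]
As $\rk F=d$, some vertex of $F$ is not in $C\cup W$. By Balinski's theorem it is joined to $t$ by a path that avoids $C\cup W$. The part of this path from $t$ to its first vertex in $F$ is a directed path from $T$ to $N$ that misses $C$, a contradiction.

By Menger's theorem for matroids there are thus $|T|$ disjoint paths from $T$ to a set $T'\subseteq V(F)$ that is independent modulo $\Lambda$. They avoid $W$ and meet $F$ only in $T'$. Since $|S|+|T'|\le\dim F+1$, Theorem~\ref{thm:dependent} gives branch sets in $G(F)$, rooted at $S\cup T'$, that are complete up to $A_1,\dots,A_h$. Attaching the paths yields branch sets rooted at $X$.

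The sets $W_i$ are disjoint from these branch sets and from each other. If a pair of branch sets has the label $i$, then both contain a vertex of $A_i$, so both are adjacent to the connected set $W_i$. We add $W_i$ to one of the two. After this, all branch sets touch.
\end{proof}

It remains to find a facet to which the lemma applies.

\begin{lemma}
\label{lem:count}
A polytope $Q$ of dimension at most $d$ has at most $4^d$ facets $F$ with $|V(Q)\setminus V(F)|\le d$.
\end{lemma}

\begin{proof}
For each such facet let $U_F=V(Q)\setminus V(F)$, and let $W_F\subseteq V(F)$ be a basis of $\lin F$. Both sets have at most $d$ elements. We have $U_F\cap W_{F'}=\emptyset$ exactly if $F'\subseteq F$, that is, if $F'=F$. Now apply Bollob\'as's theorem.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $P$ be a $d$-polytope with more than $8^d$ facets. Then every set of at most $d$ vertices of $P$ roots a complete minor in $G(P)$. In particular, $P$ is $\half$-linked.
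\end{theorem}

\begin{proof}
Let $X$ be such a set. It has at most $2^d$ subsets, so there is a subset $S$ such that $X\cap F=S$ for more than $4^d$ facets $F$. These facets all contain the smallest face $A$ containing $S$, and they give distinct facets $F/A$ of $P/A$. (If $S=\emptyset$, then $A=\emptyset$ and $P/A=P$.) By Lemma~\ref{lem:count}, one of them misses more than $d$ vertices of $P/A$. The corresponding petals of $A$ are disjoint from $F$, and Lemma~\ref{lem:facet} applies.
\end{proof}

Every vertex of a $d$-polytope is an intersection of $d$ facets. So a $d$-polytope with at most $8^d$ facets has at most $8^{d^2}$ vertices, and we obtain the answer to the question of Werner and Wotzlaw.

\begin{cor}
\label{cor:finite}
Every $d$-polytope with more than $8^{d^2}$ vertices is $\half$-linked. For each $d$, only finitely many combinatorial types of $d$-polytopes are not $\half$-linked.
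\end{cor}

\subsection{Sharpness of the bounds}

Werner and Wotzlaw~\cite[Theorem 2.3]{WW} proved that $k(d,\gamma)\le\half$ for all $d\ge2$ and $\gamma\ge1$. With Corollary~\ref{cor:finite}, this determines the minimal linkedness of polytopes with many vertices.

\begin{cor}
If $d\ge2$ and $\gamma\ge8^{d^2}$, then $k(d,\gamma)=\half$.
\end{cor}

Their examples also show that, for $d\ge3$, no bound on the size allows $d+1$ roots in Theorem~\ref{thm:main}. Let $Q$ be an arbitrarily large $3$-polytope with a quadrilateral facet whose vertices are $s_1,s_2,t_1,t_2$ in cyclic order, and let $P$ be the $(d-3)$-fold pyramid over $Q$. A complete minor rooted at these four vertices and the $d-3$ apices would give disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$ in $G(Q)$. This is impossible by planarity.

Finally, a variant of the joins used in~\cite{Gal,WW} shows that the threshold must be exponential.

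\begin{theorem}
\label{thm:sharp}
Let $d\ge12$, and let $M(d)$ be the largest number of facets of a $d$-polytope that is not $\half$-linked. Then
\[
2^{\half-4}\ \le\ M(d)\ \le\ 8^d .
\]
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. For the lower bound put $p=\half-4\ge2$ and $c=d-p-6\in\{p+2,p+3\}$. The polytope
\[
P=\square*\square*C_p^\Delta*\Delta_{c-1}
\]
has dimension $d$ and at least $2^p$ facets. The diagonals of its first three factors form $p+4=\half$ disjoint pairs of non-adjacent vertices. In a linkage for these pairs, every path needs an interior vertex from $\Delta_{c-1}$. There are only $c\le p+3$ such vertices.
\end{proof}

\section{Conclusions and open problems}

The counterexamples to the question of Larman and Mani are confined to bounded size in each dimension. Measured by facets, their maximal size is $2^{\Theta(d)}$. Measured by vertices, a wide gap remains: the known counterexamples have fewer than $3\half$ vertices, while Corollary~\ref{cor:finite} allows $8^{d^2}$. Our argument does not decide the first question of Werner and Wotzlaw, and the following would be a step towards it.

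\begin{prob}
Can $N(d)$ be taken polynomial in $d$, or even linear?
\end{prob}

The hypothesis of Theorem~\ref{thm:independent} depends on the realization of the polytope, although its conclusion does not. It is natural to ask whether a combinatorial condition suffices.

\begin{prob}
Let $X$ be a set of vertices of a polytope $P$ such that $|X\cap F|\le\dim F+1$ for every face $F$, including $P$. Does $X$ root a complete minor?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Bal} M.~L. Balinski, \emph{On the graph structure of convex polyhedra in $n$-space}, Pacific J. Math. 11 (1961), 431--434.

\bibitem{Bol} B.~Bollob\'as, \emph{On generalized graphs}, Acta Math. Acad. Sci. Hungar. 16 (1965), 447--452.

\bibitem{BPU} H.~T. Bui, G.~Pineda-Villavicencio and J.~Ugon, \emph{The linkedness of cubical polytopes: the cube}, Electron. J. Combin. 28 (2021), P3.45; and \emph{The linkedness of cubical polytopes: beyond the cube}, arXiv:2009.07071.

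\bibitem{Edm} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

\bibitem{FW} R.~Fabila-Monroy and D.~R. Wood, \emph{Rooted $K_4$-minors}, Electron. J. Combin. 20(2) (2013), P64.

\bibitem{FKMPW} J.-O. Fr\"ohlich, K.~Kawarabayashi, T.~M\"uller, J.~Pott and P.~Wollan, \emph{Linkages in large graphs of bounded tree-width}, arXiv:1402.5549.

\bibitem{Gal} S.~Gallivan, \emph{Disjoint edge paths between given vertices of a convex polytope}, J. Combin. Theory Ser. A 39 (1985), 112--115.

\bibitem{GLM} S.~Gallivan, E.~R. Lockeberg and P.~McMullen, \emph{Complete subgraphs of the graphs of convex polytopes}, Discrete Math. 34 (1981), 25--29.

\bibitem{Gru} B.~Gr\"unbaum, \emph{On the facial structure of convex polytopes}, Bull. Amer. Math. Soc. 71 (1965), 559--560.

\bibitem{LM} D.~G. Larman and P.~Mani, \emph{On the existence of certain configurations within graphs and the $1$-skeletons of polytopes}, Proc. London Math. Soc. (3) 20 (1970), 144--160.

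\bibitem{LLW} N.~Linial, L.~Lov\'asz and A.~Wigderson, \emph{Rubber bands, convex embeddings and graph connectivity}, Combinatorica 8 (1988), 91--102.

\bibitem{Per} H.~Perfect, \emph{Applications of Menger's graph theorem}, J. Math. Anal. Appl. 22 (1968), 96--111.

\bibitem{Sal} G.~T. Sallee, \emph{Incidence graphs of convex polytopes}, J. Combin. Theory 2 (1967), 466--506.

\bibitem{TW} R.~Thomas and P.~Wollan, \emph{An improved linear edge bound for graph linkages}, European J. Combin. 26 (2005), 309--324.

\bibitem{WW} A.~Werner and R.~F. Wotzlaw, \emph{Linkages in polytope graphs}, arXiv:0710.3726, whose numbering we follow; published as \emph{On linkages in polytope graphs}, Adv. Geom. 11 (2011), 411--427.

\bibitem{Zie} G.~M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
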